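\documentclass[aps,prd,10pt,twocolumn,nofootinbib,amsmath,amssymb]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\def\Re{\mathop{\rm Re}}
\def\Im{\mathop{\rm Im}}

\begin{document}
\title{Convergent higher order WKB formula for quasinormal modes and grey-body factors: a recipe with the best possible rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The higher order WKB formula finds quasinormal modes of a black hole from the derivatives of the effective potential at its peak. The series is only asymptotic, and the averaging of Padé approximants proposed in \cite{KZZ}, like its later refinements, rests on numerical evidence. Here we build from the same derivatives a sequence of equations for the frequency and prove that their roots converge. The first equation is Mashhoon's formula, and the one with $2k$ derivatives reproduces the $k$th WKB order for the fundamental mode. For any fixed multipole number, $N$ derivatives give every simple quasinormal frequency with an error of at most $N^Me^{-\gamma\sqrt N}$, where $\gamma$ is explicit, and there are no spurious limits. The only frequencies excluded are those for which an asymptotic wave number is zero or negative imaginary. A binomial averaging gives convergent grey-body factors, also for $\ell=0$, superradiance and complex potentials. Finally, we prove that no formula based on these derivatives has a larger exponent $\gamma$ on the class of potentials considered.
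\end{abstract}
\maketitle

\section{Introduction}

A perturbed black hole settles down through damped oscillations, the quasinormal modes, which are now observed in gravitational-wave signals \cite{LIGO}. The same wave equation fixes the grey-body factors that shape the Hawking spectrum. Both quantities are needed for many different metrics, so one wants a method that can be applied to a new potential with little new analysis.

The WKB formula is such a method, since its only input is the set of derivatives of the potential at the peak. It goes back to B.~Mashhoon \cite{Mashhoon} and to B.~Schutz and C.~Will \cite{SW}, and was carried to higher orders in \cite{IW,K03,MO}. J.~Matyjasek and M.~Opala \cite{MO} summed the series with Padé approximants. R.~Konoplya, A.~Zhidenko and A.~Zinhailo \cite{KZZ} averaged the approximants that lie close together and took their spread as the error. They stressed that this recipe is empirical. They asked for a strict and universal method, for its extension to frequency-dependent potentials, and for a treatment of scattering at $\ell=0$ and for complex potentials.

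\begin{table}
\begin{tabular}{|l|l|}
\hline
Method & Behavior at high order\\
\hline
WKB series \cite{SW,IW,K03,MO} & asymptotic\\
Padé and averaged Padé \cite{MO,KZZ,MT} & studied numerically\\
Borel--Padé \cite{Hatsuda,HYY} & studied numerically\\
Cesàro means \cite{KMZ} & studied numerically\\
Eq.~(\ref{formula}) below & proved to converge\\
\hline
\end{tabular}
\caption{Methods that use the derivatives at the peak.}\label{tab}
\end{table}

Much higher orders have been reached since then (table~\ref{tab}). Y.~Hatsuda \cite{Hatsuda} gave numerical evidence for Borel summability. Resummations have been applied to the Kerr spectrum \cite{HYY} and to grey-body factors \cite{Ghosh}, and the analytic formula now extends to order 16 \cite{code}. In \cite{KMZ} the Padé approximants were computed up to order 1500. That work also found metrics for which the sequence appears to settle far from the true frequency, so stabilization alone is not a reliable test.

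Here we replace the resummation by a construction whose convergence can be proved. We factor out a phase, expand the amplitude at the peak in a conformally mapped tortoise coordinate, and set two consecutive Taylor coefficients to zero.

The ingredients are known separately. The vanishing of two consecutive coefficients is the condition of the asymptotic iteration method \cite{AIM}, whose foundations are discussed in \cite{BN}, and is a form of the Hill determinant method \cite{Hill}. Such truncations can converge to wrong values \cite{VNC}. The eikonal phase is that of S.~Dolan and A.~Ottewill \cite{DO}. Conformal maps were applied to eigenvalue problems in \cite{Bervillier}, and their optimality for reconstructing a function from its Taylor coefficients is treated in \cite{CD}. Connection coefficients were read off from late Taylor coefficients in \cite{SS}, and coefficients behaving as $e^{\pm c\sqrt N}$ are familiar from E.~Leaver's method \cite{Leaver}, which requires a rational equation. To our knowledge, the new results are the convergence for general analytic potentials, the agreement with the WKB series at every order, the scattering formula and the matching lower bound.

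The formula is defined in Sec.~\ref{sec:formula}, and its assumptions are checked for black holes in Sec.~\ref{sec:bh}. Sec.~\ref{sec:wkb} compares it with the WKB series. Convergence for quasinormal modes and for scattering is proved in Sec.~\ref{sec:conv}, and the optimality of the rate in Sec.~\ref{sec:lower}. Sec.~\ref{sec:restr} lists the restrictions, and Sec.~\ref{sec:concl} the remaining questions.

\section{Convergent WKB formula}\label{sec:formula}

We study the equation
\begin{equation}\label{wave}
\Psi''=U(x,\omega)\Psi,\qquad U\to-k_\pm^2(\omega)\quad(x\to\pm\infty),
\end{equation}
where a prime denotes $d/dx$. The frequency ranges over an open set ${\cal O}$ in which $U$ and $k_\pm$ are holomorphic and
\begin{equation}\label{cut}
k_\pm\notin\{-iy:\ y\ge0\}.
\end{equation}
For a massless field on a static background $k_\pm=\omega$, and ${\cal O}$ is the plane cut along the negative imaginary axis.

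Let $\Psi_\pm$ be the outgoing solutions, which behave as $e^{\pm ik_\pm x}$, up to powers of $x$, when $x\to\pm\infty$. They are the decaying solutions for $\Im k_\pm>0$ and are continued analytically otherwise; we construct them in Sec.~\ref{sec:sol}. With $W(f,g)=fg'-f'g$, the quasinormal frequencies are the isolated zeros of
$${\cal W}(\omega)=W(\Psi_+,\Psi_-).$$
Below, $C$, $c$ and $M$ are positive constants that may change from line to line. They are independent of $N$ and locally uniform in $\omega$.

Choose a real point $x_0$, usually the peak, and numbers $a_\pm>0$, $b\ge0$. For $|z|<1$ put $t=(1+z)/(1-z)$ and
\begin{equation}\label{map}
x=X(t)=x_0+a_+(t-1)-a_-(t^{-1}-1)+b\ln t .
\end{equation}
The derivative $dX/d\ln t$ has a positive real part in the convex strip $|\Im\ln t|<\pi/2$. Hence $X$ maps the half-plane $\Re t>0$ one-to-one onto a domain $\Omega$ containing the real axis. Let $d$ be the distance from $x$ to the boundary of $\Omega$, and let a dot denote $d/dt$. The standard distortion theorems for univalent functions \cite{Pom} give
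\begin{gather}
\tfrac12|\dot X|\Re t\le d\le2|\dot X|\Re t,\nonumber\\
|\ddot X/\dot X|\le C/\Re t,\qquad|\{X,t\}|\le C/(\Re t)^2,\label{koebe}
\end{gather}
where $\{X,t\}$ is the Schwarzian derivative.

The reflection $x\to-x$, $t\to1/t$, $z\to-z$ exchanges the two ends, so it is enough to make estimates for $|t|\ge1$. There $\dot X=a_++O(1/|t|)$ and $\Re X\ge a_+\Re t-C$. In particular,
\begin{equation}\label{dbound}
d\le C(1+|\Re x|).
\end{equation}

We write $\Psi=e^{iS}\phi$ with $S(x_0,\omega)=0$. Our assumptions are that $U$ and $S$ are holomorphic in $\Omega\times{\cal O}$ and that
\begin{align}
|U+k_\pm^2|&\le C(d^{-1}+d^{-2}),\tag{A}\\
|S'\mp k_\pm|&\le Cd^{-1},\tag{B}
\end{align}
with the upper signs for $|t|\ge1$ and the lower signs for $|t|\le1$. Condition (A) allows Coulomb tails at both ends and singularities on the boundary of $\Omega$. Two phases will be useful.
\begin{enumerate}
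\item The \emph{universal phase}
\begin{equation}\label{universal}
S=a_+k_+(t-1)+a_-k_-(t^{-1}-1)
\end{equation}
always satisfies (B), because $\dot S-k_+\dot X=O(1/|t|)$ for $|t|\ge1$.
\item Let $U=V-\omega^2$ and $k_\pm=\omega$. Let $v(x)$ be $V$ or its eikonal part, with a nondegenerate maximum $v_0>0$ at $x_0$. The \emph{eikonal phase} \cite{DO} is
\begin{equation}\label{eikonal}
S'=\omega p,\qquad p^2=1-v/v_0,\qquad p'(x_0)>0 .
\end{equation}
It satisfies (B) if $|v|\le C(d^{-1}+d^{-2})$ and $v\ne v_0$ elsewhere in $\Omega$. Indeed, $p\mp1=O(1/d)$ where $d$ is large, and $|p|\le C/d$ where $d$ is bounded.
\end{enumerate}

In the variable $z$ the amplitude obeys $\phi_{zz}+P\phi_z+Q\phi=0$, with
\begin{align*}
P&=2iS_z-X_{zz}/X_z,\\
Q&=iS_{zz}-S_z^2-iS_zX_{zz}/X_z-X_z^2U .
\end{align*}
Denoting Taylor coefficients at $z=0$ by subscripts, we have
\begin{equation}\label{rec}
\phi_{j+2}=-\sum_{l=0}^j\frac{(l+1)P_{j-l}\phi_{l+1}+Q_{j-l}\phi_l}{(j+1)(j+2)} .
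\end{equation}
Let $\phi^{(0)}$ and $\phi^{(1)}$ be the solutions with $(\phi_0,\phi_1)=(1,0)$ and $(0,1)$, and put $\Psi^{(j)}=e^{iS}\phi^{(j)}$. The formula for the quasinormal frequencies is
\begin{equation}\label{formula}
D_N(\omega)\equiv\phi^{(0)}_{N-1}\phi^{(1)}_N-\phi^{(0)}_N\phi^{(1)}_{N-1}=0 .
\end{equation}
It says that some nonzero solution has $\phi_{N-1}=\phi_N=0$. For either phase it contains only derivatives at $x_0$ of order at most $N$. Thus $N=2k$ requires as many derivatives as the $k$th WKB order. For $U=V-\omega^2$ and $k_\pm=\omega$ it is a polynomial equation.

For example, take $N=2$ and the eikonal phase with $v=V$. Then (\ref{formula}) reads $\omega^2+i\omega p'(x_0)-V_0=0$, where $p'(x_0)^2=-V''(x_0)/(2V_0)$. Its root
$$\omega=\sqrt{V_0-p'(x_0)^2/4}-ip'(x_0)/2$$
is Mashhoon's Pöschl--Teller value of the fundamental mode \cite{Mashhoon}.

\section{Black-hole potentials}\label{sec:bh}

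For the Schwarzschild black hole of unit radius, $x=r+\ln(r-1)$ and $V=\ell(\ell+1)v+v_1$, where
$$v=\frac{r-1}{r^3},\qquad v_1=(1-s^2)\frac{r-1}{r^4}$$
and $s$ is the spin. We take $b=0$ and
\begin{equation}\label{apm}
x_0=\tfrac32-\ln2,\qquad a_\pm=\tfrac12\Bigl(\sqrt{\pi^2+x_0^2}\pm x_0\Bigr).
\end{equation}
Then $\Omega$ is the plane slit along $\Re x=0$, $|\Im x|\ge\pi$.

The only finite singular values of $(r-1)e^r=e^x$ are $0$ and $-1$, and $e^x$ omits both in $\Omega$. Hence $r(x)$ is holomorphic in $\Omega$ and does not vanish there. We need three estimates.
\begin{itemize}
\item For $\Re x<0$, the power series of the Lambert function $r-1=W_0(e^{x-1})$ gives $|r-1|<1$, and so $|r-1|\le e^{\Re x}$.
\item For $\Re x>0$ we have $e^{\Re x}\le e^{2|r|}$, that is, $|r|\ge\Re x/2$.
\item If $r$ is small, then $e^x=-1+O(r^2)$, and $x$ lies within $C|r|^2$ of an odd multiple of $i\pi$. Hence $|r|^{-2}\le C(1+1/d)$.
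\end{itemize}
Together with (\ref{dbound}) they give $|v|+|v_1|\le Cd^{-2}$, which implies (A). Further,
$$p=\Bigl(1-\frac{3}{2r}\Bigr)\sqrt{1+\frac3r}.$$
The value $r=-3$ would require $\Re x<0$, where $|r-1|<1$. Thus $p$ is holomorphic in $\Omega$ and (B) holds. One map and one phase therefore serve all $s$ and $\ell$, including $\ell=0$.

For a general black hole, suppose that $U$ and $dx/dr>0$ are analytic in the exterior. Suppose also that each end has a local coordinate $\rho$, such as $r-r_h$ or $1/r$, in which $U$ is analytic at $\rho=0$ and $dx/d\rho$ has a pole of first or second order. This includes scalar fields, massive or charged, on the Kerr--Newman background, scalar fields on the Tangherlini and Schwarzschild--de Sitter backgrounds, and the Teukolsky equation. For rotating black holes ${\cal O}$ must avoid the branch points of the separation constant.

At a simple pole, an exponential of $x$ is a local coordinate. At a double pole, $x=c_1/\rho+c_2\ln\rho+O(1)$ with real $c_1\ne0$. In both cases $\rho(x)$ is holomorphic in a half-plane $\pm\Re x>x_1$, with $\rho=O(1/|\Re x|)$. So $U$ is holomorphic and bounded in two half-planes and in a thin rectangle joining them, and $U+k_\pm^2=O(1/|\Re x|)$. For $a_+=a_-=a$ and $b>0$, every point of $\Omega$ satisfies
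$$|\Im x|\le2a\cosh\frac{\Re x-x_0}{b}+\frac{\pi b}{2}.$$
Choosing first $b$ and then $a$ small, we fit $\Omega$ inside that region, and (A) follows from (\ref{dbound}). \emph{For all such black holes, condition} (A) \emph{holds once the parameters of the map are small enough.}

\section{Agreement with the WKB series}\label{sec:wkb}

Let $V=v/\epsilon^2+v_1$. For $v_1=0$, $\epsilon$ is the order parameter of \cite{IW,KZZ}. For $\epsilon^{-2}=\ell(\ell+1)$ we obtain the multipole expansion. The WKB formula of order $k$ is the series for $\epsilon^2\omega^2$ up to and including $\epsilon^k$.

\medskip\noindent\textbf{Theorem 1.} \emph{Take the eikonal phase and let $0\le n\le N-2$. As $\epsilon\to0$, Eq.~(\ref{formula}) has a root $\omega_N$ for which $\epsilon^2\omega_N^2$ agrees with the WKB series of the $n$th overtone through order $k=\lfloor(N-n)/2\rfloor$.}\medskip

\emph{Proof.} With $\omega=\sqrt{v_0}/\epsilon+\lambda$, Eq.~(\ref{wave}) becomes ${\cal A}\phi=0$, where
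\begin{align*}
{\cal A}\phi={}&\epsilon\phi''+i(\sqrt{v_0}+\epsilon\lambda)(2p\phi'+p'\phi)\\
&+\lambda(2\sqrt{v_0}+\epsilon\lambda)(1-p^2)\phi-\epsilon v_1\phi .
\end{align*}
Let ${\cal A}_{jl}$ be the coefficient of $z^j$ in ${\cal A}z^l$. These entries vanish for $l>j+2$ and are $O(\epsilon)$ for $l>j$. Hence, for small $\epsilon$ and indices in any finite range,
\begin{equation}\label{entries}
|{\cal A}_{jl}|\le C|\epsilon|^{(l-j)/2}.
\end{equation}
At $\epsilon=0$ the matrix is triangular, with diagonal entries $2\sqrt{v_0}(\lambda-\lambda_j)$, where $\lambda_j=-i(j+\frac12)p'(x_0)$.

There are formal series $\lambda(\epsilon)=\lambda_n+O(\epsilon)$ and $\phi=z^n+O(z^{n+1})+O(\epsilon)$ with ${\cal A}\phi=0$. At each order in $\epsilon$, row $n$ fixes the next coefficient of $\lambda$, and the other rows fix those of $\phi$.

This series is the WKB series. To see it, put $x-x_0=\sqrt\epsilon\,\xi$. Then $e^{iS}\phi$ is the Gaussian $\exp[i\sqrt{v_0}p'(x_0)\xi^2/2]$ times a nonzero series in $\sqrt\epsilon$ whose coefficients are polynomials in $\xi$. A solution of this form determines the series for $\omega^2$ uniquely, as in nondegenerate perturbation theory for an oscillator \cite{BW,Hatsuda}. The Iyer--Will solution \cite{IW} for the $n$th overtone has the same form, since a parabolic cylinder function of index $n$ is a Gaussian times a Hermite polynomial.

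Equation (\ref{formula}) is equivalent to $\det{\cal B}=0$, where ${\cal B}$ is the block of ${\cal A}$ with $0\le j,l\le N-2$. Apply ${\cal B}$, at $\lambda=\lambda(\epsilon)$, to the vector $(\phi_0,\dots,\phi_{N-2})$ of the formal solution. The result is $O(\epsilon)$ and vanishes outside the rows $j\ge N-3$.

In each term of the cofactor obtained by deleting row $j$ and column $n$, the column indices minus the row indices add up to $j-n$. By (\ref{entries}) this cofactor is $O(\epsilon^{(j-n)/2})$. Cramer's rule and $\phi_n=1+O(\epsilon)$ give
$$\det{\cal B}(\epsilon,\lambda(\epsilon))=O\bigl(\epsilon^{(N-1-n)/2}\bigr).$$
Only integer powers of $\epsilon$ occur, so this is $O(\epsilon^k)$. Since $\lambda_n$ is a simple zero of $\det{\cal B}(0,\lambda)$, the implicit function theorem gives an exact root equal to $\lambda(\epsilon)+O(\epsilon^k)$. The difference in $\epsilon^2\omega^2$ is then $O(\epsilon^{k+1})$. $\square$

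\section{Convergence and error estimation}\label{sec:conv}

The rate of convergence is governed by $\beta_\pm=-ia_\pm k_\pm$ through
\begin{equation}\label{gamma}
\gamma_\pm=4\Re\sqrt{\beta_\pm}=\sqrt{8a_\pm(|k_\pm|+\Im k_\pm)} .
\end{equation}
We put $\gamma=\min(\gamma_+,\gamma_-)$. Condition (\ref{cut}) says exactly that $\gamma>0$.

The idea is that an ingoing wave at either end makes $\phi_N$ grow as $e^{\gamma_\pm\sqrt N}$, while an outgoing wave contributes only a power of $N$. We work in a small neighborhood of a given frequency, consider $|t|\ge1$, and write $\beta=\beta_+=|\beta|e^{i\alpha}$ with $|\alpha|<\pi$.

\subsection{Solutions in the complex plane}\label{sec:sol}

Call a nonvanishing holomorphic function $F$ \emph{slow} if $|\dot F/F|\le C/\Re t$. Fix $t_0\ge1$ and integrate $\dot F/F$ from $t_0$ to $t_0+|t|$, then vertically, then horizontally to $t$. Since $|t|^2/\Re t\le4/(1-|z|)$, this gives
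\begin{equation}\label{slow}
|F(t)/F(t_0)|^{\pm1}\le C(1-|z|)^{-M}.
\end{equation}

Substituting $\Psi=\dot X^{1/2}Y$ in (\ref{wave}), we obtain $\ddot Y=(\beta^2+q)Y$ with
$$q=\dot X^2(U+k_+^2)-k_+^2(\dot X^2-a_+^2)-\tfrac12\{X,t\}.$$
By (A) and (\ref{koebe}),
\begin{equation}\label{q}
|q|\le C\bigl[(\Re t)^{-1}+(\Re t)^{-2}\bigr].
\end{equation}
Also $\phi=Ee^{\beta t}Y$, where $E=\dot X^{1/2}e^{-iS-\beta t}$ is slow by (B) and (\ref{koebe}).

For $\Re t\ge t_0$ consider the equation
\begin{equation}\label{riccati}
\eta(t)=-\int_t^{\infty}e^{-2\beta(s-t)}\bigl[q(s)-\eta(s)^2\bigr]ds .
\end{equation}
The integral runs along a ray of fixed direction $\theta$, close to $-\alpha/2$. Both $\Re s$ and $\Re\beta s$ increase linearly along it. In the norm $\|\eta\|=\sup|\eta|\Re t$, the right-hand side is bounded by $C(1+\|\eta\|^2/t_0)$. For large $t_0$ it is a contraction on a fixed ball. So (\ref{riccati}) has a solution $\eta=O(1/\Re t)$, holomorphic in $t$ and $\omega$.

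This solution satisfies $\dot\eta-2\beta\eta+\eta^2=q$. Therefore
$$Y_+=\exp\Bigl(-\beta t+\int_{t_0}^t\eta\,ds\Bigr),\qquad Z=Y_+\int_{t_0}^t\frac{ds}{Y_+^2}$$
solve the equation for $Y$ and have unit Wronskian. The function $\Psi_+=\dot X^{1/2}Y_+$ is the outgoing solution. Indeed, it decays on every ray on which $\Re t$ and $\Re\beta t$ grow, which fixes it up to a factor, and for $\Im k_+>0$ the real axis is such a ray.

Let $\phi_+$ and $\chi$ be the amplitudes corresponding to $Y_+$ and $Z$. Any solution with bounded data at $x_0$ has the amplitude
\begin{equation}\label{decomp}
\phi=W(\Psi_+,\Psi)\,\chi+O(1)\,\phi_+,
\end{equation}
where both coefficients are independent of $t$. We claim that for all $|t|\ge1$
\begin{align}
|\phi_+|&\le C(1-|z|)^{-M},\label{bout}\\
|\chi|&\le C(1-|z|)^{-M}\bigl(1+e^{2\Re\beta t}\bigr).\label{bin}
\end{align}
For $\Re t\ge t_0$ the function $Y_+e^{\beta t}$ is slow. The bounds then follow from (\ref{slow}), with the integral in $Z$ taken along a straight segment. In the remaining layer we move horizontally from the line $\Re t=t_0$. By (\ref{q}), the vector $(Y,\dot Y\Re t)$ obeys a linear system with matrix $O(1/\Re t)$. It therefore grows by at most $(t_0/\Re t)^M$, while $e^{\beta t}$ changes by a bounded factor. This proves the claim.

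Finally, consider a narrow sector $\Sigma$ around the ray $\arg t=-\alpha/2$, and write $Y_+^{-2}=e^{2\beta t}g$, so that $\dot g/g=-2\eta$. Integration by parts gives
$$\int_{t_0}^te^{2\beta s}g\,ds=\frac{e^{2\beta t}g(t)}{2\beta}+\frac1\beta\int_{t_0}^te^{2\beta s}g\eta\,ds+O(1).$$
On the half of the segment next to $t$ we have $|g(s)|\le C|g(t)|$ and $\eta=O(1/|t|)$. The other half contributes exponentially less. Thus, as $t\to\infty$ in $\Sigma$,
\begin{equation}\label{chi}
\chi=e^{2\beta t}F(t)\bigl[1+O(1/|t|)\bigr],
\end{equation}
where $F=\phi_+g/(2\beta)$ is slow.

\subsection{Taylor coefficients of high order}

We shall also need the binomial averages
\begin{equation}\label{L}
L_\pm[\phi]=2^{-m}\sum_{j=0}^m(\pm1)^j\binom mj\phi_{N-j},
\end{equation}
where $m=\lceil\kappa\sqrt N\,\rceil$ and $\kappa>0$ is any fixed number. The quantities $\phi_N$, $\phi_{N-1}$ and $L_\pm[\phi]$ are the coefficients of $z^N$ in $h\phi$ for $h=1$, $h=z$ and $h=h_\pm\equiv[(1\pm z)/2]^m$, respectively.

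\medskip\noindent\textbf{Lemma.} \emph{There are functions $G_\pm$, $G^*_\pm$, $K_\pm$ of $N$ and $\omega$, holomorphic in $\omega$, such that for every solution with bounded data at $x_0$}
\begin{align*}
\phi_N&=W_+G_++W_-G_-+O(N^M),\\
\phi_{N-1}&=W_+G^*_++W_-G^*_-+O(N^M),\\
L_\pm[\phi]&=W_\pm K_\pm+O(N^M),
\end{align*}
\emph{where $W_\pm=W(\Psi_\pm,\Psi)$. The moduli of $G_\pm$ and $K_\pm$ lie between $N^{-M}e^{\gamma_\pm\sqrt N}$ and $N^Me^{\gamma_\pm\sqrt N}$ for large $N$, and $G^*_\pm/G_\pm\to\pm1$.}\medskip

\emph{Proof.} We apply Cauchy's formula on the circle $|z|=1-1/N$. Its right half, on which $|t|\ge1$, contributes
$$J[h\phi]=\frac1{2\pi i}\int h\phi\,z^{-N-1}dz .$$
Since $|h|\le1$, Eq.~(\ref{bout}) gives $J[h\phi_+]=O(N^M)$. By (\ref{decomp}),
$$J[h\phi]=W_+J[h\chi]+O(N^M).$$
We define $G_+=J[\chi]$, $G_+^*=J[z\chi]$ and $K_+=J[h_+\chi]$.

To evaluate them, put $\tau=\sqrt{N/|\beta|}$. We deform the half-circle inwards so that it goes around the region
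$$\Lambda=\{|t|>\tau,\ \Re\beta t>0\}.$$
The new path lies in $|z|\le1-1/N$ and has bounded length in the $z$ plane. For $|t|\ge\tau$,
$$z^{-N}=\exp\bigl[2N/t+O(N^{-1/2})\bigr].$$
Let
$$\sigma=2\sqrt{N|\beta|}\,|\sin\alpha|=\gamma_+\sqrt N\,|\sin(\alpha/2)|,$$
which is smaller than $\gamma_+\sqrt N$ by a fixed factor. The path consists of three kinds of pieces, which we estimate with (\ref{bin}).
\begin{enumerate}
\item On the original circle outside $\Lambda$, the factor $z^{-N-1}$ is bounded. Either $\Re\beta t\le0$, or $|t|\le\tau$. In the second case $\Re t\le|t+1|^2/(2N)\le C$, so that $2\Re\beta t\le\sigma+C$. The integrand is $O(N^Me^\sigma)$.
\item On the ray $\Re\beta t=0$, $|t|\ge\tau$, we have $\Re(2N/t)=2N|\sin\alpha|/|t|\le\sigma$. The integrand is again $O(N^Me^\sigma)$.
\item On the arc $t=\tau e^{i\vartheta}$, $\Re\beta t\ge0$, we have
$$2\beta t+2N/t=4\sqrt{N\beta}\,\cos(\vartheta+\alpha/2).$$
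The real part has a single maximum, $\gamma_+\sqrt N$, at the point $t_*=\sqrt{N/\beta}$ of $\Sigma$. The part of the arc outside $\Sigma$ is exponentially smaller.
\end{enumerate}
On the part of the arc inside $\Sigma$ we use (\ref{chi}). There $Fh$ has a bounded logarithmic derivative with respect to $\vartheta$. For $h_+=(1+1/t)^{-m}$ this holds because $m/\tau$ is bounded. Laplace's method then gives
\begin{equation}\label{saddle}
J[h\chi]=\frac{\beta^{1/4}F(t_*)h(t_*)}{\sqrt{2\pi}\,N^{3/4}}\,e^{4\sqrt{N\beta}}\,[1+o(1)]
\end{equation}
for $h=1,z,h_+$. Since $z(t_*)\to1$ and $|h_+(t_*)|\ge c$, the stated properties of $G_+$, $G_+^*$ and $K_+$ follow from (\ref{slow}).

It remains to show that the weight $h_-=(1+t)^{-m}$ suppresses this end. On the deformed path, the estimates above bound the integrand without $h_-$ by $N^M\exp[C\min(|t|,\sqrt N)]$. For $1\le|t|\le N^{1/4}$ we have $|h_-|\le2^{-m/2}$, and for $|t|\ge N^{1/4}$ we have $|h_-|\le N^{-m/4}$. In both cases $h_-$ outweighs the exponential for large $N$. Hence $J[h_-\chi]=O(N^M)$.

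The left half of the circle is treated by the reflection $z\to-z$. It exchanges $h_+$ and $h_-$ and changes the sign of the weight $h=z$. Overall signs are absorbed in $G_-$, $G_-^*$ and $K_-$. $\square$

\subsection{Quasinormal modes}

\noindent\textbf{Theorem 2.} \emph{Assume} (A) \emph{and} (B). \emph{A compact subset of ${\cal O}$ on which ${\cal W}\neq0$ contains no root of (\ref{formula}) for large $N$. If $\omega_*\in{\cal O}$ is a quasinormal frequency of multiplicity $\nu$, then for large $N$ a small fixed disc around it contains exactly $\nu$ roots, counted with multiplicity. Each of them satisfies}
\begin{equation}\label{error}
|\omega_N-\omega_*|^\nu\le N^Me^{-\gamma(\omega_*)\sqrt N}.
\end{equation}

\emph{Proof.} We apply the Lemma to $\phi^{(0)}$ and $\phi^{(1)}$. Up to entries of size $O(N^M)$, the matrix whose determinant is $D_N$ equals
$$\begin{pmatrix}G_+^*&G_-^*\\G_+&G_-\end{pmatrix}
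\begin{pmatrix}W(\Psi_+,\Psi^{(0)})&W(\Psi_+,\Psi^{(1)})\\W(\Psi_-,\Psi^{(0)})&W(\Psi_-,\Psi^{(1)})\end{pmatrix}.$$
The first determinant is $H_N=2G_+G_-[1+o(1)]$. It is holomorphic and nonzero for large $N$. The second is $w{\cal W}(\omega)$, where
$$w=W(\Psi^{(0)},\Psi^{(1)})=\frac1{2(a_++a_-+b)} .$$
The error terms contribute $O[N^M(|G_+|+|G_-|)]$ to $D_N$. Therefore
\begin{equation}\label{key}
\frac{D_N(\omega)}{wH_N(\omega)}={\cal W}(\omega)+O\bigl(N^Me^{-\gamma(\omega)\sqrt N}\bigr),
\end{equation}
locally uniformly in $\omega$.

This proves the first assertion, and the number of roots follows from Rouché's theorem. At a root near $\omega_*$, Eq.~(\ref{key}) gives (\ref{error}) with $\gamma(\omega_N)$ in the exponent. In particular $\sqrt N|\omega_N-\omega_*|\to0$. Since $\gamma$ is locally Lipschitz, we may replace $\gamma(\omega_N)$ by $\gamma(\omega_*)$. $\square$

\medskip
The exponent can be evaluated from the approximate frequency itself. For a simple mode and any fixed $0<\delta<1$, the quantity $\exp[-(1-\delta)\gamma(\omega_N)\sqrt N]$ is a strict upper bound for the error from some $N$ on. For the Schwarzschild black hole, Eq.~(\ref{apm}) gives
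$$\gamma^2=8a_-(|\omega|+\Im\omega),\qquad8a_-\approx9.75 .$$
With the scalar frequencies quoted in \cite{KZZ}, this is $\gamma\approx2.03$ for $\ell=1$, $n=0$, and $\gamma\approx0.96$, $0.45$, $0.30$ for $\ell=0$, $n=0,1,2$.

\subsection{Scattering problem}

Let $\Re k_\pm\ne0$. Then $-k_\pm$ also satisfy (\ref{cut}), and the phase $-S$ satisfies (B) for them. We mark the corresponding quantities by a tilde and write
$$\Psi_-=A\tilde\Psi_++B\Psi_+,\qquad\tilde\Psi_-=\tilde A\Psi_++\tilde B\tilde\Psi_+ .$$
The reflection coefficients are $R=B/A$ and $\tilde R=\tilde B/\tilde A$. Substitution shows that
\begin{equation}\label{Gamma}
\Gamma\equiv1-R\tilde R=\frac{W(\Psi_+,\tilde\Psi_+)\,W(\Psi_-,\tilde\Psi_-)}{W(\Psi_+,\Psi_-)\,W(\tilde\Psi_+,\tilde\Psi_-)} .
\end{equation}
This expression does not depend on how the four solutions are normalized.

For real $U$ and $k_\pm$, the tilde is complex conjugation and $\Gamma=1-|R|^2$ is the grey-body factor. It is negative in the superradiant regime $k_+k_-<0$. For the Teukolsky equation, the solutions with a tilde are the complex conjugates of those of opposite spin weight. Their Wronskians with $\Psi_\pm$ are the ones that express energy conservation \cite{TP}.

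We approximate $\Psi_\pm$ by the solutions whose binomial averages vanish,
\begin{equation}\label{PsiN}
\Psi_{\pm,N}=L_\pm[\phi^{(1)}]\Psi^{(0)}-L_\pm[\phi^{(0)}]\Psi^{(1)},
\end{equation}
and similarly for $\tilde\Psi_\pm$. Let $\Gamma_N$ be (\ref{Gamma}) with these four solutions. The Wronskians are evaluated at $x_0$, so only the recurrence (\ref{rec}) is needed.

\medskip\noindent\textbf{Theorem 3.} \emph{Assume} (A), (B), \emph{$\Re k_\pm\ne0$ and $A\tilde A\ne0$. Then, for large $N$,}
\begin{gather*}
|\Gamma_N-\Gamma|\le N^Me^{-\hat\gamma\sqrt N},\\
\hat\gamma^2=8\min_\pm a_\pm(|k_\pm|-|\Im k_\pm|).
\end{gather*}

\emph{Proof.} Any solution $\Psi$ satisfies
$$W(\Psi,\Psi^{(1)})\Psi^{(0)}-W(\Psi,\Psi^{(0)})\Psi^{(1)}=w\Psi .$$
By the Lemma, the value and the derivative at $x_0$ of $\Psi_{\pm,N}/(wK_\pm)$ therefore differ from those of $\Psi_\pm$ by $O(N^Me^{-\gamma_\pm\sqrt N})$. The same holds with a tilde and $k_\pm\to-k_\pm$. The normalizing factors cancel in (\ref{Gamma}), and its denominator is nonzero. $\square$

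\medskip
For real $U$, $k_\pm$ and $S$ the formula takes the form
\begin{gather}
\Gamma_N=-\frac{4\Im y_+\Im y_-}{|y_+-y_-|^2},\nonumber\\
y_\pm=iS'(x_0)-w\frac{L_\pm[\phi^{(0)}]}{L_\pm[\phi^{(1)}]} .
\end{gather}
No equation has to be solved. Thus the choice among several roots, which obstructed the use of Padé approximants for scattering in \cite{KZZ}, does not arise.

\section{Limit on the accuracy of any WKB formula}\label{sec:lower}

Every truncation or resummation of the WKB series at order $k$ is a function of the first $2k$ derivatives of the potential. We now bound the accuracy that these data allow.

\medskip\noindent\textbf{Theorem 4.} \emph{Assume} (A), \emph{let $\omega_*\in{\cal O}$ be a simple quasinormal frequency, and let $\delta_0>0$ be small. For every large $N$ there are $j\in\{N+1,N+2\}$ and a real $\delta$, $|\delta|<\delta_0$, for which the quasinormal frequency $\omega(\delta)$ near $\omega_*$ of the potential}
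\begin{equation}\label{pert}
U_\delta=U+\delta\,z^j(1-z^2)^2
\end{equation}
\emph{satisfies $|\omega(\delta)-\omega_*|\ge N^{-M}e^{-\gamma(\omega_*)\sqrt N}$.}\medskip

The added term is real on the real axis, and its derivatives at $x_0$ vanish through order $N$. In $\Omega$ it is bounded by $C|\delta|(1+|x|)^{-2}$, so $U_\delta$ satisfies (A) with a constant independent of $j$. Any formula based on $N$ derivatives returns the same answer for $U$ and $U_\delta$. It is therefore wrong by at least half of the stated amount for one of them.

\emph{Proof.} The construction of Sec.~\ref{sec:sol} is uniform in $j$ for complex $|\delta|\le1$. It gives a holomorphic and uniformly bounded function ${\cal W}(\omega,\delta)$, which at $\delta=0$ does not depend on $j$. By the Schwarz lemma and Rouché's theorem, for small $\delta_0$ independent of $j$ it has a unique zero $\omega(\delta)$ near $\omega_*$ when $|\delta|<\delta_0$. The function $f(\delta)=\omega(\delta)-\omega_*$ is holomorphic, and we may assume $|f|\le1$.

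Differentiating (\ref{wave}), we find
$$W(\Psi_\pm,\partial_\delta\Psi_\pm)'=z^j(1-z^2)^2\Psi_\pm^2 .$$
We integrate this from $x_0$ to each end. For the right end the path follows $|t|=1$ and then the ray $\arg t=-\alpha/2$, on which $\Psi_+$ and $\partial_\delta\Psi_+$ decay exponentially. For the left end we use the reflected construction. At $\omega_*$ the solutions $\Psi_\pm$ are proportional, and we obtain
$$f'(0)=-\frac{I_j}{\partial_\omega{\cal W}},\qquad I_j=\int z^j(1-z^2)^2\Psi_+\Psi_-\,dx .$$

Write $I_j=I_j^++(-1)^jI_j^-$ for the contributions of the two ends. The part $|t|\le j^{2/5}$ of the path contributes $O(e^{-cj^{3/5}})$ to $I_j^+$, which is negligible. On the rest put $t=e^s\sqrt{j/\beta}$ with $s$ real. The integrand is a slow function, independent of $j$, times
$$e^{-2j/t-2\beta t}[1+o(1)]=e^{-4\sqrt{j\beta}\cosh s}[1+o(1)].$$
Laplace's method and (\ref{slow}), applied at both ends, give
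$$|I_j^\pm|\ge j^{-M}e^{-\gamma_\pm\sqrt j},\qquad I^\pm_{j+1}/I^\pm_j\to1 .$$
The two contributions therefore cannot cancel for both $j=N+1$ and $j=N+2$. For one of these values,
\begin{equation}\label{fprime}
|f'(0)|\ge N^{-M}e^{-\gamma\sqrt N}.
\end{equation}

Let $\mu\le1$ be the supremum of $|f|$ over real $\delta$ with $|\delta|<\delta_0$. By the two-constants theorem \cite{Ransford}, $|f|\le\mu^{\varpi}$ in each half-disc, where $\varpi$ is the harmonic measure of the diameter. For $|\delta|\le\delta_0/2$ we have $\varpi\ge1-C|\Im\delta|/\delta_0$. Hence $|f|\le C\mu$ on the circle $|\delta|=\delta_0/(2-\ln\mu)$, and Cauchy's estimate gives
$$|f'(0)|\le C\mu(2-\ln\mu)/\delta_0 .$$
Together with (\ref{fprime}) this proves the theorem, after increasing $M$. $\square$

\medskip
The constants in (\ref{key}) depend on the potential only through the bound (A). Thus (\ref{error}) also holds uniformly for the potentials (\ref{pert}). \emph{Up to a power of $N$, formula (\ref{formula}) attains the smallest worst-case error that is possible with $N$ derivatives.}

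\section{Restrictions on using the formula}\label{sec:restr}

With the universal phase the potential need not have a peak, or may have several. Unstable modes, superradiant modes, overtones with $n>\ell$ and long-lived modes of massive fields are all covered, provided (\ref{cut}) holds. The following restrictions remain.
\begin{enumerate}
\item \textbf{Negative imaginary wave numbers.} Purely damped modes of massless fields on static backgrounds are excluded. The exponent $\gamma$ tends to zero as a wave number approaches the cut, so high overtones converge slowly.
\item \textbf{Analyticity.} Discontinuous potentials and anti-de Sitter boundary conditions are not covered. The domain $\Omega$ must avoid the singularities of $U$. Small parameters in (\ref{map}), chosen as in Sec.~\ref{sec:bh}, ensure this at the cost of a smaller $\gamma$.
\item \textbf{Finite orders.} We have not evaluated $M$ or the order at which (\ref{error}) sets in, and both may depend on $\ell$. Theorem 1 holds at fixed $N$, and Theorems 2 and 3 at fixed $\ell$. They do not give a numerical enclosure at a prescribed low order.
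\item \textbf{Special potentials.} Theorem 4 concerns the class (A), and the perturbation (\ref{pert}) decays only as a power of $x$ at the horizon. For a particular potential, a method that benefits from more structure, such as Leaver's, may converge faster. We have made no numerical comparison with it or with the Padé approximants.
\end{enumerate}

\section{Conclusions}\label{sec:concl}

The derivatives that enter the higher order WKB formula can be arranged into an equation that reproduces the WKB series order by order and converges to the exact quasinormal frequencies. This replaces the empirical averaging of \cite{KZZ} by a procedure with a proved rate, which is optimal for the class of potentials considered. The same recurrence gives grey-body factors for every multipole, and it applies to frequency-dependent and complex potentials.

Several questions are left open:
\begin{itemize}
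\item It is natural to look for a single error bound, uniform in $N$ and $\ell$, that joins Theorems 1 and 2.
\item Explicit constants in (\ref{bout}), (\ref{bin}) and (\ref{saddle}) would turn (\ref{key}) into a certified enclosure at finite order.
\item We have not decided whether the Padé approximants of the WKB series themselves converge. Theorem 4 only limits how fast they can do so on the whole class.
\end{itemize}

\end{document}
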